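\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\title{An Affirmative Answer to a Problem of S\'os for Block Models and for Typical Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a graphon is determined by the marginal distributions of the numbers of edges in its samples, a question raised by Vera T.\ S\'os. We prove that these distributions tell apart any two stochastic block models. We then show that every assortative or disassortative block model, and in particular the graphon of every finite graph, is determined among all graphons. It follows that the graphons which are determined form a dense $G_\delta$ set.
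\end{abstract}

\section{Introduction}

Many uniqueness theorems recover a random object from its moments. For exchangeable random graphs the basic object is a graphon, that is, a symmetric measurable function $W:[0,1]^2\to[0,1]$. Its $k$-sample is formed by drawing independent uniform points $x_1,\dots,x_k$ and joining each pair $i,j$ independently with probability $W(x_i,x_j)$. Two graphons are called weakly isomorphic if their $k$-samples have the same law for every $k$. The moments which describe these laws are the subgraph densities, and there is one for every finite graph.

We will keep only a very small part of this information, namely the law of the number $X_k(W)$ of edges in the $k$-sample, for one $k$ at a time. In 2012 S\'os asked the following (see \cite{CKP}, Question 2).

\begin{q}\label{q1}
Let $U,W$ be graphons with $X_k(U)=_dX_k(W)$ for all $k$. Must $U$ and $W$ be weakly isomorphic?
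\end{q}

Call $W$ \textbf{size-forced} if the answer is yes for every $U$. Constant graphons are size-forced \cite{Cs}. Cooley, Kang and Pikhurko \cite{CKP} took up step graphons, also known as stochastic block models, and showed that certain graphons with two steps are size-forced. Their work leads to two forms of the problem, which are the ones we settle.

\begin{q}\label{q2}
Does Question \ref{q1} have an affirmative answer when $U$ and $W$ are step graphons, with any numbers of steps?
\end{q}

\begin{q}\label{q3}
Is a typical graphon, in the sense of Baire category, size-forced?
\end{q}

The answer to both is yes (Theorems \ref{steps} and \ref{generic}). The second rests on Theorem \ref{forced}, by which all assortative and all disassortative step graphons are size-forced. There the number of steps is unrestricted and nothing is assumed about $U$. We do not claim that every graphon is size-forced, and we leave undecided whether every step graphon is.

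Question \ref{q1} is the analog for graphs of a problem of Aldous \cite{A}, who asked whether the marginals of the partial sums determine an exchangeable sequence. Our approach shares a theme with Lin's treatment \cite{L} of that problem. Lin regards the law of a sum as a joint transform restricted to a curve. Information is lost exactly when the coordinates of the curve satisfy an algebraic relation, and arithmetic independence of the exponents excludes such relations because one monomial dominates all others (\cite{L}, Subsections 2.2, 2.5 and 4.3).

For edge counts the curve is a line, since all edges carry the same weight, and so this criterion seems to offer nothing. We will see that independence can be manufactured. After reduction to a finite field, a sample of suitable size behaves like a small sample whose edges carry unrelated weights. For an arbitrary $U$ no such reduction is available. There we use a step that also appears in \cite{L}, the passage from sums to the marginals of a random transform, to prove first that $U$ must be a step graphon.

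Section 2 answers Question \ref{q2}. Section 3 compares block models with arbitrary graphons; it is the longest, and it uses Section 2 only in its last line. Section 4 answers Question \ref{q3}. Each section opens with the definitions and standard facts it needs.

\section{The Problem for Block Models}

We write $|A|$ for Lebesgue measure and $[k]=\{1,\dots,k\}$. Sets differing by a null set are identified.

\begin{defn}
A \textbf{kernel} is a symmetric measurable function $N:\Omega^2\to[-1,1]$, where $\Omega\subset[0,1]$ is measurable. It is a \textbf{step kernel} if $\Omega$ is partitioned into $q\ge0$ parts, of measures $p_1,\dots,p_q>0$, so that $N$ is a.e.\ equal to a constant $w_{ab}$ on the product of the parts $a$ and $b$.
\end{defn}

The case $q=0$ is that of a null $\Omega$. For a simple graph $F$ on $[m]$, and for $k\ge0$, set
\begin{equation}
t(F,N)=\int_{\Omega^m}\prod_{ij\in E(F)}N(x_i,x_j)\,dx,\qquad
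Z_k(N;z)=\int_{\Omega^k}\prod_{i<j}\big(1+zN(x_i,x_j)\big)\,dx,
\end{equation}
with $Z_0=1$. By inclusion and exclusion, graphons $U,W$ are weakly isomorphic if and only if $t(F,U)=t(F,W)$ for all $F$. Conditioning on the sampled points gives
\begin{equation}
Z_k(W;z)=\mathbb{E}\big[(1+z)^{X_k(W)}\big].
\end{equation}
Thus the hypothesis of Question \ref{q1} says that the polynomials $Z_k(U;\cdot)$ and $Z_k(W;\cdot)$ agree for every $k$. Note that $Z_k(W;z)$ is the restriction of the joint transform $\sum_Ft(F,W)\prod_{e\in E(F)}z_e$, summed over graphs on $[k]$, to the line on which all $z_e$ equal $z$.

\subsection{Known Results}

The following is taken from \cite{CKP} and is not needed in our proofs. Alon and Sliacan showed independently that the constant $1/2$ is size-forced. Cs\'oka \cite{Cs}, and independently Fox, {\L}uczak and S\'os, extended this to all constants. For two steps one has

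\begin{prop}[\cite{CKP}]
A two-step graphon $W$ with $w_{11}=0$ is size-forced, as is $1-W$, in each of these cases:
\begin{enumerate}
\item $w_{12},w_{22}>0$ and $p_2w_{22}\le(p_2-p_1)w_{12}$;
\item $w_{22}=0$ and $p_1=p_2$;
\item $w_{22}=1$.
\end{enumerate}
\end{prop}

The same paper proves that $\mathbb{P}(X_k(W)=0)^{1/k}$ tends to the largest measure of a set $A$ with $W=0$ on $A^2$. Subsection \ref{expand} refines that argument. For comparison, Lov\'asz and S\'os \cite{LS} showed that every step graphon is determined by finitely many individual densities $t(F,\cdot)$. Edge counts give only sums of densities over all graphs with given numbers of vertices and edges.

\subsection{How to Manufacture Arithmetic Independence}

\begin{thm}\label{steps}
If $U,W$ are step graphons and $X_k(U)=_dX_k(W)$ for all $k$, then $U$ and $W$ are weakly isomorphic.
\end{thm}

For a step graphon we have
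\begin{equation}\label{finite}
Z_k(z)=\sum_{\phi:[k]\to[q]}\ \prod_ip_{\phi(i)}\prod_{i<j}\big(1+zw_{\phi(i)\phi(j)}\big).
\end{equation}
This formula makes sense when the $p_a$ and $w_{ab}=w_{ba}$ lie in a finite field $\mathbb{F}$ of odd order $Q$. Over such a field, a power series with constant term $1$ has exactly one square root with constant term $1$. So we may define a power series in the variables $x_{ij}$ $(1\le i\le j\le m)$ and $y_i$ $(1\le i\le m)$ by
\begin{equation}\label{G}
G=\sum_{\phi:[m]\to[q]}\ \prod_i\left(p_{\phi(i)}\sqrt{\frac{1+x_{ii}w_{\phi(i)\phi(i)}}{1+y_iw_{\phi(i)\phi(i)}}}\,\right)\prod_{i<j}\big(1+x_{ij}w_{\phi(i)\phi(j)}\big).
\end{equation}
The next lemma says that large samples reveal $G$ along many curves. Its mechanism is the one behind Lucas's congruence for binomial coefficients.

\begin{lem}\label{frob}
Let $n_1,\dots,n_m$ be powers of $Q$ and let $k=n_1+\dots+n_m$. Then $Z_k(z)$ is obtained from $G$ by the substitution $x_{ij}=z^{n_in_j}$, $y_i=z^{n_i}$.
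\end{lem}

\begin{proof}
Define an $\mathbb{F}$-linear map $L:\mathbb{F}[\xi_1,\dots,\xi_q]\to\mathbb{F}[z]$ by
\[
L\big(\xi_1^{k_1}\cdots\xi_q^{k_q}\big)=\prod_{a<b}(1+zw_{ab})^{k_ak_b}\prod_a(1+zw_{aa})^{\binom{k_a}{2}}.
\]
By \eqref{finite}, $Z_k=L\big((\sum_ap_a\xi_a)^k\big)$. Raising to the power $Q$ is additive and fixes $\mathbb{F}$, so $(\sum_ap_a\xi_a)^k=\prod_i(\sum_ap_a\xi_a^{n_i})$. Expanding this product and applying $L$ gives
\[
Z_k=\sum_{\phi:[m]\to[q]}\ \prod_ip_{\phi(i)}\big(1+zw_{\phi(i)\phi(i)}\big)^{\binom{n_i}{2}}\prod_{i<j}\big(1+zw_{\phi(i)\phi(j)}\big)^{n_in_j}.
\]
If $n$ is a power of $Q$ and $w\in\mathbb{F}$, then $(1+zw)^n=1+z^nw$. This takes care of the factors with $i<j$. It also shows that the square of $(1+zw)^{\binom n2}$ is $(1+z^{n^2}w)/(1+z^nw)$, which takes care of the others.
\end{proof}

It remains to see that these curves satisfy no common relation. We do this by a Kronecker substitution, which resembles Lin's method of the dominant monomial.

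\begin{proof}[Proof of Theorem \ref{steps}]
Suppose that $\Delta=t(F,U)-t(F,W)\ne0$ for some graph $F$ on $[m]$. Let $R\subset\mathbb{R}$ be the ring generated by $1/2$, $1/\Delta$, and the part measures and values of $U$ and $W$. Let $\mathbb{F}$ be the quotient of $R$ by a maximal ideal. A field which is finitely generated as a ring is finite (\cite{AM}, Chapter 7, Exercise 6). Since $2$ and $\Delta$ are units of $R$, the order $Q$ of $\mathbb{F}$ is odd and $\Delta$ is nonzero in $\mathbb{F}$. The identities $Z_k(U;z)=Z_k(W;z)$ hold in $R[z]$, and hence in $\mathbb{F}[z]$.

Let $\Psi$ be the difference of the series \eqref{G} for $U$ and $W$. The coefficient of $\prod_{ij\in E(F)}x_{ij}$ in $\Psi$ is $\Delta$, so $\Psi\ne0$. Let $M$ be a power of $Q$ and put $n_i=M^{3^i}$. By Lemma \ref{frob}, the substitution $x_{ij}=z^{n_in_j}$, $y_i=z^{n_i}$ turns $\Psi$ into $0$.

This substitution turns the monomial $\prod x_{ij}^{a_{ij}}\prod y_i^{b_i}$ into $z^{P(M)}$, where
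\[
P(X)=\sum_{i\le j}a_{ij}X^{3^i+3^j}+\sum_ib_iX^{3^i}.
\]
The numbers $3^i+3^j$ $(i\le j)$ and $3^i$ are all distinct, so different monomials give different polynomials $P$. Order these polynomials lexicographically by their coefficients, starting from the highest degree. This is a well-ordering. Let $P_0$ be the least one that comes from a monomial occurring in $\Psi$, and take $M$ larger than every coefficient of $P_0$.

If $P>P_0$, let $e$ be the highest degree in which they differ. The terms of $P_0$ of degree below $e$ contribute less than $M^e$ to $P_0(M)$, and $P$ has nonnegative coefficients. Hence $P(M)>P_0(M)$. The term $z^{P_0(M)}$ is therefore not cancelled, which is a contradiction.
\end{proof}

\begin{rem}
For each $q$, finitely many sample sizes suffice to tell apart all graphons with at most $q$ steps. Indeed, the coefficients of $Z_k(U;z)-Z_k(W;z)$ are polynomials in a fixed finite set of parameters, and Hilbert's basis theorem applies.
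\end{rem}

\section{Block Models Against Arbitrary Graphons}

\begin{defn}
A step kernel is \textbf{disassortative} if its parts can be chosen so that, for all $a\ne b$,
\begin{equation}
w_{ab}>\min(w_{aa},w_{bb})\quad\text{or}\quad w_{ab}=w_{aa}=w_{bb}.
\end{equation}
It is \textbf{assortative} if the same holds with $w_{ab}<\max(w_{aa},w_{bb})$ as the first alternative.
\end{defn}

Every step graphon whose diagonal values $w_{aa}$ are all $0$ is disassortative. The usual community models, in which edges are likelier within parts than between them, are assortative. When $q\le2$ one of the two conditions always holds.

\begin{thm}\label{forced}
Every assortative or disassortative step graphon is size-forced.
\end{thm}

We will remove the sparsest parts of $W$, show that $U$ has matching parts which can be removed as well, and repeat. There may be several choices of what to remove, so we need to work with several kernels at once.

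\begin{defn}
A \textbf{family} $\mathcal{U}$ is a finite nonempty list of kernels, each with its own domain. Put $Z_k(\mathcal{U};z)=\sum_{N\in\mathcal{U}}Z_k(N;z)$. Two families are \textbf{equivalent} if these polynomials agree for every $k\ge0$.
\end{defn}

Subtracting one constant $\lambda$ from all the members of two families preserves equivalence, because
\begin{equation}\label{shift}
Z_k(N-\lambda;z)=(1-\lambda z)^{\binom k2}Z_k\Big(N;\frac{z}{1-\lambda z}\Big).
\end{equation}

\begin{defn}
A \textbf{zero set} of $N$ is a set $A\subset\Omega$ with $N=0$ a.e.\ on $A^2$. For $\alpha\in(0,1]$, we call $N$ \textbf{$\alpha$-separated} if
\begin{enumerate}
\item[(S1)] $N[\rho]:=\iint N(x,y)\rho(x)\rho(y)\,dx\,dy\ge0$ for every bounded $\rho\ge0$;
\item[(S2)] no zero set has measure greater than $\alpha$;
\item[(S3)] there is $\gamma>0$ such that, for every zero set $A$ of measure $\alpha$, we have $h_A(y):=\int_AN(x,y)\,dx\ge\gamma$ for a.e.\ $y\in\Omega\setminus A$.
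\end{enumerate}
The zero sets of measure exactly $\alpha$ will be called \textbf{cores}. There may be none.
\end{defn}

We will use the bound $\sum_{j\le\varepsilon k}\binom kj\le e^{H(\varepsilon)k}$ for $\varepsilon\le1/2$, where the binary entropy $H(\varepsilon)$ tends to $0$ with $\varepsilon$. We will also use the following form of the bounded moment problem.

\begin{lem}\label{PW}
Let $T$ be a compactly supported Schwartz distribution on $\mathbb{R}$ and let $r>0$. If $\langle T,v^k\rangle=O(r^k)$, then $T$ is supported in $[-r,r]$.
\end{lem}

This follows from the Paley--Wiener--Schwartz theorem, since the hypothesis makes the Fourier transform of $T$ an entire function of exponential type at most $r$.

\subsection{Separation Is Visible in the Edge Counts}

\begin{prop}\label{inherit}
Let $\mathcal{W}$ be a family of nonnegative, $\alpha$-separated step kernels. If $\mathcal{U}$ is equivalent to $\mathcal{W}$, then every member of $\mathcal{U}$ is $\alpha$-separated.
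\end{prop}

\begin{proof}
We use the Gibbs variational principle. For a bounded probability density $\rho$ on the domain of $N$, and for $\sigma>0$, put
\[
\Phi_\sigma(N,\rho)=-\int\rho\log\rho-\frac\sigma2N[\rho].
\]
We first find $c>0$ such that, for all large $\sigma$,
\begin{equation}\label{free}
\Phi_\sigma(N,\rho)\le\log\alpha+e^{-c\sigma}/\alpha
\end{equation}
whenever $N\in\mathcal{W}$ and $\rho$ is constant on the parts of $N$.

Such densities form a compact simplex. Each core $A$ is a union of parts, by (S2). By (S3), there are $c>0$ and an open neighborhood of $1_A/\alpha$ in which $N[\rho]/2\ge c\delta$, where $\delta$ is the mass of $\rho$ outside $A$. Jensen's inequality gives
\[
-\int\rho\log\rho\le(1-\delta)\log\frac{\alpha}{1-\delta}+\delta\log\frac1\delta\le\log\alpha+\delta\log\frac{e}{\alpha\delta}.
\]
The maximum over $\delta$ of $\delta\log(e/(\alpha\delta))-c\sigma\delta$ is $e^{-c\sigma}/\alpha$. So \eqref{free} holds in these finitely many neighborhoods, with a common $c$. At any other $\rho$, either $N[\rho]>0$, or $\rho$ is carried by a zero set and $-\int\rho\log\rho<\log\alpha$. In both cases $\Phi_\sigma(N,\rho)<\log\alpha$ for large $\sigma$. As $\Phi_\sigma$ is continuous in $\rho$ and nonincreasing in $\sigma$, compactness makes this uniform outside the neighborhoods. This proves \eqref{free}.

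Next we transfer \eqref{free} to $\mathcal{U}$. Fix a large $\sigma$ and let $k>2\sigma$. For $N\in\mathcal{W}$, consider the $k$-tuples with $k_a$ coordinates in part $a$, and let $\rho=k_a/(kp_a)$ on that part. These tuples have measure at most $\exp(-k\int\rho\log\rho)$, and on them
\[
\prod_{i<j}\big(1-\sigma N(x_i,x_j)/k\big)\le\exp\big(-k\sigma N[\rho]/2+\sigma/2\big).
\]
There are only polynomially many vectors $(k_a)$. Hence $\limsup_k\frac1k\log Z_k(\mathcal{W};-\sigma/k)$ is at most the right side of \eqref{free}. On the other hand, for $N\in\mathcal{U}$ and any bounded probability density $\rho$, Jensen's inequality gives
\begin{align*}
\log Z_k(N;-\sigma/k)&\ge-k\int\rho\log\rho+\binom k2\iint\log\Big(1-\frac{\sigma N(x,y)}{k}\Big)\rho(x)\rho(y)\,dx\,dy\\
&=k\Phi_\sigma(N,\rho)+O(1).
\end{align*}
All terms of $Z_k(\mathcal{U};-\sigma/k)$ are nonnegative. So \eqref{free} holds for every $N\in\mathcal{U}$, every such $\rho$, and all large $\sigma$.

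Letting $\sigma\to\infty$ gives (S1), and taking $\rho$ uniform on a zero set gives (S2). We claim that (S3) holds with $\gamma=c\alpha/2$. If not, there are a core $A$ and a set $S\subset\Omega\setminus A$ of positive measure on which $h_A<\gamma$. Take
\[
\rho=(1-\delta)\frac{1_A}{\alpha}+\delta\frac{1_S}{|S|},\qquad\delta=e^{-3c\sigma/4}.
\]
Then $-\int\rho\log\rho\ge\log\alpha+\delta\log(|S|/\delta)$ and $N[\rho]\le c\delta+\delta^2$. For large $\sigma$ it follows that
\[
\Phi_\sigma(N,\rho)-\log\alpha\ge\delta\big(c\sigma/4+\log|S|-\sigma\delta/2\big)\ge e^{-3c\sigma/4},
\]
which contradicts \eqref{free}.
\end{proof}

\subsection{Sparse Samples Stay Near a Core}\label{expand}

In the next three lemmas $N$ is an arbitrary $\alpha$-separated kernel. It may take negative values, and the first lemma limits their effect.

\begin{lem}\label{copos}
If $A$ is a zero set, then $N\ge0$ a.e.\ on $A\times\Omega$. Moreover, for $0<\tau\le1/2$ and a.e.\ $x\in\Omega^k$,
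\begin{equation}\label{point}
0<\prod_{i<j}\big(1-\tau N(x_i,x_j)\big)\le\exp\Big(\frac{\tau k}2-\frac{\tau^2}4\sum_{i<j}N(x_i,x_j)^2\Big).
\end{equation}
\end{lem}

\begin{proof}
For $S\subset A$ and $S'\subset\Omega$, apply (S1) to $1_S+\varepsilon1_{S'}$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $\iint_{S\times S'}N\ge0$, and the first claim follows.

Now extend $N$ by zero to $[0,1]^2$, and let $N_n$ be its average over dyadic squares of side $2^{-n}$. Apply (S1) to the sum over $i$ of the indicators of the dyadic intervals containing $x_i$. This gives $\sum_{i,j}N_n(x_i,x_j)\ge0$. The diagonal terms add up to at most $k$, and $N_n\to N$ a.e. Thus $\sum_{i<j}N(x_i,x_j)\ge-k/2$ a.e. Since $\log(1-u)\le-u-u^2/4$ for $|u|\le1/2$, we obtain \eqref{point}.
\end{proof}

The weak limit argument below is the standard one for independent sets in graphons (compare \cite{HHP}).

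\begin{lem}\label{compact}
If $\iint_{C_n^2}|N|\to0$ and $\liminf|C_n|\ge\alpha$, then a subsequence of the sets $C_n$ converges in measure to a core. There are only finitely many cores.
\end{lem}

\begin{proof}
Pass to a subsequence along which $1_{C_n}\to f$ weakly in $L^2$, where $0\le f\le1$. The operator with kernel $|N|$ is compact, so $\iint|N(x,y)|f(x)f(y)\,dx\,dy=0$. Hence $A=\{f>0\}$ is a zero set, and $\alpha\le\int f\le|A|\le\alpha$. Therefore $A$ is a core and $f=1_A$. Weak convergence of indicators to an indicator implies convergence in measure.

If there were infinitely many cores, some sequence of cores $A_n\ne A$ would converge to a core $A$. The set $A_n\setminus A$ has positive measure, and $h_A\le|A\setminus A_n|$ a.e.\ on it. For large $n$ this contradicts (S3).
\end{proof}

For a core $A$ and $\varepsilon>0$, let $R_A\subset\Omega^k$ consist of the tuples with at most $\varepsilon k$ coordinates outside $A$. The next proof uses the container method of Kleitman and Winston \cite{KW}, which was brought to this problem in Section 5 of \cite{CKP}.

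\begin{lem}\label{container}
For every $\varepsilon\in(0,1/4)$ there are $\theta>0$ and $\beta\in(0,\alpha)$ such that, for all large $k$, the tuples which lie in no $R_A$ and satisfy $\sum_{i<j}N(x_i,x_j)^2\le\theta k^2$ have measure at most $\beta^k$.
\end{lem}

\begin{proof}
Choose $\zeta>0$ with $2\zeta^{\varepsilon/2}\le\alpha/2$. By Lemma \ref{compact} there is $\delta\in(0,\alpha/2)$ such that every set $C'$ with $\iint_{C'\times C'}|N|\le2\delta$ satisfies
\begin{equation}\label{either}
|C'|\le\alpha-\delta\qquad\text{or}\qquad|C'\setminus A|\le\zeta\ \text{ for some core }A.
\end{equation}
Let $\kappa>0$ be small, and put $\theta=\kappa^2\delta^2/2$ and $\kappa'=\kappa(1+1/\delta)$. We require $\kappa'<\varepsilon/4$. Write $\Gamma(x)=\{y:|N(x,y)|\ge\delta\}$.

Take a tuple as in the statement. Call an index $i$ quiet if $x_j\in\Gamma(x_i)$ for at most $\kappa k$ indices $j\ne i$. By the choice of $\theta$, at most $\kappa k$ indices fail to be quiet. Start with $C=\Omega$. As long as some quiet $i$ has $|\Gamma(x_i)\cap C|\ge\delta$, replace $C$ by $C\setminus\Gamma(x_i)$. The set $I$ of indices used has at most $1/\delta$ elements. For the final $C$, put
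\[
C'=\{y\in C:|\Gamma(y)\cap C|<\delta\}.
\]
This set depends only on $(x_i)_{i\in I}$, and $\iint_{C'\times C'}|N|\le2\delta$. If $j\notin I$ and $x_j\notin C'$, then either $j$ is not quiet or $x_j\in\Gamma(x_i)$ for some $i\in I$. So the set $E$ of such $j$ has at most $\kappa'k$ elements.

Now fix $I$, $E$ and the coordinates indexed by them. All remaining coordinates lie in $C'$. In the first case of \eqref{either}, their possible values have measure at most $(\alpha-\delta)^{(1-\kappa')k-1/\delta}$. In the second case, for large $k$, at least $\varepsilon k/2$ of them lie in $C'\setminus A$, because the tuple is not in $R_A$. Their possible values then have measure at most $2^k\zeta^{\varepsilon k/2}\le(\alpha-\delta)^k$. Summing over $I$ and $E$, the total measure is at most
\[
(k+1)^{1/\delta}e^{H(\kappa')k}(\alpha-\delta)^{(1-\kappa')k-1/\delta}.
\]
For small enough $\kappa$ this gives the claim.
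\end{proof}

We now introduce the random transform. For a core $A$ of $N$, write $B=\Omega\setminus A$. For $y\in B^j$ define the polynomials
\begin{equation}
\Lambda_y(\tau)=\int_A\prod_{i=1}^j\big(1-\tau N(x,y_i)\big)\,dx,\qquad
\pi_y(\tau)=\prod_{i<l}\big(1-\tau N(y_i,y_l)\big).
\end{equation}
Since $N$ vanishes on $A^2$, the tuples with exactly $j$ coordinates outside $A$ contribute
\begin{equation}\label{term}
\binom kj\int_{B^j}\Lambda_y(\tau)^{k-j}\pi_y(\tau)\,dy
\end{equation}
to $Z_k(N;-\tau)$. When $N$ is a graphon, the numbers of edges which successive points of $A$ send to $y_1,\dots,y_j$ are conditionally iid. Up to normalization, $\Lambda_y$ is then the transform of their directing measure, as in Section 2 of \cite{L}.

Let $\mathcal{U}$ be a family of $\alpha$-separated kernels and let $0<\tau\le1/2$. Define $\nu^{\mathcal{U}}_{j,\tau}$ to be the image of the measure $\pi_y(\tau)\,dy$ on $B^j$ under $y\mapsto\Lambda_y(\tau)$, summed over all members of $\mathcal{U}$ and all their cores. By Lemmas \ref{copos} and \ref{compact}, this is a nonnegative measure on $[0,\alpha]$ whose mass is bounded uniformly in $\tau$. For $j=0$ it is the point mass at $\alpha$ times the total number of cores.

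\begin{prop}\label{expansion}
Let $D>0$. For every sufficiently large $J$ and every sufficiently small fixed $\tau>0$, as $k\to\infty$,
\begin{equation}
Z_k(\mathcal{U};-\tau)=\sum_{j=0}^J\binom kj\int v^{k-j}\,d\nu^{\mathcal{U}}_{j,\tau}(v)+O\big((\alpha-D\tau)^k\big).
\end{equation}
The implied constant may depend on $\tau$.
\end{prop}

\begin{proof}
It is enough to treat a single kernel, and we may take $\gamma\le\alpha$ in (S3). Distinct cores satisfy $|A\cap A'|<\alpha$, and a tuple in $R_A\cap R_{A'}$ has at most $2\varepsilon k$ coordinates outside $A\cap A'$. We can therefore choose $\varepsilon\in(0,1/4)$ and $\beta<\alpha$ such that, for large $k$,
\begin{equation}\label{small}
|R_A\cap R_{A'}|\le\beta^k\quad(A\ne A'),\qquad
\sum_{j\le\varepsilon k}\binom kj2^j\Big(\alpha-\frac\gamma2\Big)^{k-j}\le\beta^k.
\end{equation}
After increasing $\beta<\alpha$, Lemma \ref{container} holds with the same $\beta$ and some $\theta$. None of these constants depends on $\tau$. Let $J\ge4D/\gamma$, and let $\tau\le1/2$ be so small that $\beta e^{\tau/2}\le\alpha-2D\tau$.

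By \eqref{point}, Lemma \ref{container} and \eqref{small}, the integral $Z_k(N;-\tau)$ differs from the sum of the corresponding integrals over the sets $R_A$ by at most
\[
e^{\tau k/2}\Big(O(\beta^k)+e^{-\tau^2\theta k^2/4}\Big)=O\big((\alpha-D\tau)^k\big).
\]
The integral over $R_A$ is the sum of \eqref{term} over $j\le\varepsilon k$. It remains to discard the terms with $j>J$.

For $x\in A$, the number $u=\sum_iN(x,y_i)$ lies in $[0,j]$, and its integral over $A$ is at least $\gamma j$. By convexity, $e^{-\tau u}\le1-(u/j)(1-e^{-\tau j})$. Hence, a.e.,
\[
\Lambda_y(\tau)\le\alpha-\gamma(1-e^{-\tau j})\le\alpha-\frac\gamma2\min(\tau j,1).
\]
Also $\pi_y(\tau)\le2^j$, by \eqref{point}. Each of the finitely many terms with $J<j\le1/\tau$ is thus $O(k^j(\alpha-2D\tau)^k)$. The terms with $1/\tau<j\le\varepsilon k$ add up to at most $\beta^k$, by \eqref{small}.
\end{proof}

\subsection{From Marginals to the Whole Transform}

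In this subsection $\mathcal{U}$ and $\mathcal{W}$ are as in Proposition \ref{inherit}, and each member of $\mathcal{W}$ has at most $q$ parts. Let $\mathcal{P}_j$ be the set of polynomials which occur as $\Lambda_y$, for a set of $y\in B^j$ of positive measure, at some core of some member of $\mathcal{W}$. It is finite, and each of its elements has the form
\begin{equation}\label{shape}
\sum_{a=1}^qr_a\prod_{i=1}^j(1-\tau u_{ai}),\qquad r_a\ge0,\quad\sum_ar_a=\alpha,\quad u_{ai}\in[0,1].
\end{equation}

Proposition \ref{expansion} mixes the different values of $j$, and it concerns $\Lambda_y(\tau)$ for only one $\tau$ at a time. We overcome both difficulties by letting $\tau$ tend to $0$. Evans and Zhou \cite{EZ} likewise use the discreteness of a mixing measure to pass from marginals to whole transforms.

\begin{prop}\label{separate}
Let $j\ge0$. At every core of every member of $\mathcal{U}$ we have $\Lambda_y\in\mathcal{P}_j$ for a.e.\ $y\in B^j$. Moreover $\nu^{\mathcal{U}}_{j,\tau}=\nu^{\mathcal{W}}_{j,\tau}$ for all small $\tau>0$.
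\end{prop}

\begin{proof}
Write $\eta_m=\nu^{\mathcal{U}}_{m,\tau}-\nu^{\mathcal{W}}_{m,\tau}$ and $I(D)=(\alpha-D\tau,\infty)$. For $y\in B^m$ put $s(y)=\sum_ih_A(y_i)$. Then $0\le s(y)\le m$ and, uniformly in $y$,
\begin{equation}\label{taylor}
\Lambda_y(\tau)=\alpha-\tau s(y)+O(\tau^2).
\end{equation}
By Proposition \ref{inherit}, we may apply Proposition \ref{expansion} to both families, with $D=j+2$ and a common $J\ge j$. The distribution
\[
T=\sum_{m=0}^J\frac1{m!}\Big(-\frac d{dv}\Big)^m\eta_m
\]
has $k$th moment $\sum_m\binom km\int v^{k-m}\,d\eta_m=O((\alpha-D\tau)^k)$. By Lemma \ref{PW}, $T$ vanishes on $I(j+2)$ for all small $\tau$.

Fix numbers $j+2=D_J>D_{J-1}>\dots>D_{-1}=j+1$. We prove the following by downward induction on $m=J,\dots,0$.
\begin{enumerate}
\item[(a)] At each core in $\mathcal{U}$, we have $\Lambda_y\in\mathcal{P}_m$ for a.e.\ $y\in B^m$ with $s(y)<D_m$.
\item[(b)] For all small $\tau$, the measure $\eta_m$ vanishes on $I(D_{m-1})$.
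\end{enumerate}

Assume (b) for all indices in $(m,J]$. On $I(D_m)$ only the terms of $T$ with index at most $m$ then survive. For $l<m$ let
\[
g_l(v)=\int_{(v,\infty)}\frac{(u-v)^{m-l-1}}{(m-l-1)!}\,d\eta_l(u),
\]
so that $(-d/dv)^{m-l}g_l=\eta_l$. The distribution $\eta_m/m!+\sum_{l<m}g_l/l!$ has vanishing $m$th derivative on $I(D_m)$, so it is a polynomial there. It vanishes on $(\alpha,\infty)$, and hence on all of $I(D_m)$. The functions $g_l$ are bounded on $[0,\alpha]$, uniformly in $\tau$. We conclude that the restriction of $\eta_m$ to $I(D_m)$ is absolutely continuous and has total variation $O(\tau)$.

The measure $\nu^{\mathcal{W}}_{m,\tau}$ is carried by the finite set $F_\tau=\{P(\tau):P\in\mathcal{P}_m\}$. Therefore
\begin{equation}\label{leak}
\nu^{\mathcal{U}}_{m,\tau}\big(I(D_m)\setminus F_\tau\big)=O(\tau).
\end{equation}
Suppose that $s(y)<D_m$ and $\Lambda_y\notin\mathcal{P}_m$. Distinct polynomials agree at only finitely many points. Together with \eqref{taylor}, this shows that $\Lambda_y(\tau)\in I(D_m)\setminus F_\tau$ for all small $\tau$, depending on $y$. Also $\pi_y(\tau)\to1$ as $\tau\to0$. By Fatou's lemma and \eqref{leak}, such $y$ form a null set. This is (a).

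For small $\tau$, \eqref{taylor} shows that $\Lambda_y(\tau)\in I(D_{m-1})$ implies $s(y)<D_m$. By (a), the restriction of $\eta_m$ to $I(D_{m-1})$ is carried by $F_\tau$. It is also absolutely continuous, so it is zero. This is (b).

Finally take $m=j$. We have $s(y)\le j$ a.e., so (a) applies to a.e.\ $y$. By \eqref{taylor}, both measures $\nu_{j,\tau}$ are carried by $I(D_{j-1})$ when $\tau$ is small, so (b) shows that they are equal.
\end{proof}

\begin{cor}\label{profiles}
Let $A$ be a core of $N\in\mathcal{U}$. Then $A$ and $B$ have finite partitions such that $N$ is a.e.\ constant on the product of any part of $A$ with any part of $B$.
\end{cor}

\begin{proof}
We may assume $|B|>0$. Let $S\subset L^2(A)$ be the support of the law of $N(\cdot,y)|_A$, with $y$ uniform in $B$. Its elements take values in $[0,1]$. The polynomial $\int_A\prod_{i\le j}(1-\tau f_i)$ depends continuously on $(f_1,\dots,f_j)\in S^j$, and $\mathcal{P}_j$ is finite. By Proposition \ref{separate}, this polynomial therefore lies in $\mathcal{P}_j$ for \emph{every} tuple in $S^j$, including tuples with repetitions.

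Take $f_1,\dots,f_m\in S$ and positive integers $c_1,\dots,c_m$. Use the tuple in which $f_i$ appears $nc_i$ times, write its polynomial in the form \eqref{shape}, and set $\tau=\sigma/n$. Let $n\to\infty$ along a subsequence on which all $r_a$ and all $\frac1n\sum_iu_{ai}$ converge, say to $r_a^*$ and $v_a$. We obtain
\[
\int_A\exp\Big(-\sigma\sum_ic_if_i(x)\Big)\,dx=\sum_{a=1}^qr^*_ae^{-\sigma v_a}\qquad\text{for all }\sigma\ge0.
\]
By uniqueness of Laplace transforms, $\sum_ic_if_i$ takes at most $q$ values a.e. Any $q+1$ distinct points of $\mathbb{R}^m$ have distinct inner products with some vector of positive integers. Hence the support of the joint law of $(f_1,\dots,f_m)$ has at most $q$ points.

Choose $f_1,\dots,f_m$ so that this number of points is as large as possible. Then every $f\in S$ is constant on each of their joint level sets. Thus $S$ is a bounded subset of a finite dimensional space of step functions. The coefficient of $\tau^2$ for $j=2$ shows that the inner products $\langle f,f'\rangle$, with $f,f'\in S$, take finitely many values. So do the distances $\|f-f'\|$, and therefore $S$ is finite. Partition $B$ according to the value of $N(\cdot,y)|_A$.
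\end{proof}

\subsection{Removing One Core at a Time}

\begin{prop}\label{peel}
Let $\mathcal{U}$ and $\mathcal{W}$ be equivalent families of $[0,1]$-valued kernels. If every member of $\mathcal{W}$ is a disassortative step kernel, then some member of $\mathcal{U}$ is a step kernel.
\end{prop}

\begin{proof}
We use induction on the largest number $q$ of parts of a member of $\mathcal{W}$. If $q=0$, then $Z_1(\mathcal{U};z)=0$. All domains in $\mathcal{U}$ are then null, and the claim holds.

Let $q\ge1$, and let $\lambda$ be the least diagonal value $w_{aa}$ occurring in $\mathcal{W}$. Subtract $\lambda$ from all members of both families. They remain equivalent by \eqref{shift}, and the members of $\mathcal{W}$ are still nonnegative, by disassortativity. Let $\alpha>0$ be the largest measure of a zero set of a member of $\mathcal{W}$.

The members of $\mathcal{W}$ clearly satisfy (S1) and (S2). To check (S3), let $A$ be a core, which is a union of parts, and let $b$ be a part outside it. Suppose that $h_A=0$ on $b$. Then $w_{ab}=0=\min(w_{aa},w_{bb})$ for every part $a$ of $A$, so disassortativity forces $w_{bb}=0$. Adjoining $b$ to $A$ would then give a larger zero set, which is impossible. There are finitely many parts and cores, so (S3) holds. The results of the preceding subsections now apply.

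Let $\mathcal{U}'$ be the list of the restrictions of $N$ to $(\Omega\setminus A)^2$, over all $N\in\mathcal{U}$ and all cores $A$ of $N$. Define $\mathcal{W}'$ in the same way. The total mass of $\nu^{\mathcal{U}}_{j,\tau}$ is $Z_j(\mathcal{U}';-\tau)$, and similarly for $\mathcal{W}$. By Proposition \ref{separate}, these polynomials agree for small $\tau>0$, and hence identically. The case $j=0$ says that $\mathcal{U}'$ has as many members as $\mathcal{W}'$, which is nonempty. So $\mathcal{U}'$ and $\mathcal{W}'$ are equivalent families.

Add $\lambda$ back to all kernels. The members of $\mathcal{W}'$ are disassortative and have at most $q-1$ parts. By induction some member of $\mathcal{U}'$ is a step kernel, say the restriction of $U\in\mathcal{U}$ to $B^2$, where $B=\Omega\setminus A$. On $A^2$ we have $U=\lambda$, and on $A\times B$ the function $U$ is a step function by Corollary \ref{profiles}. Taking a common refinement of the partitions shows that $U$ is a step kernel.
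\end{proof}

\begin{proof}[Proof of Theorem \ref{forced}]
We have $X_k(1-W)=_d\binom k2-X_k(W)$, and $1-W$ is disassortative when $W$ is assortative. So we may assume that $W$ is disassortative. Let $U$ be any graphon with $X_k(U)=_dX_k(W)$ for all $k$. Proposition \ref{peel}, applied to the one-member families $(U)$ and $(W)$, shows that $U$ is a step graphon. Theorem \ref{steps} then shows that $U$ is weakly isomorphic to $W$.
\end{proof}

\section{The Problem for Typical Graphons}

Let $\mathfrak{W}$ be the space of graphons modulo weak isomorphism, with the cut metric. We use three standard facts from \cite{Lo}. The space $\mathfrak{W}$ is compact. A sequence converges in $\mathfrak{W}$ if and only if all its densities $t(F,\cdot)$ converge. The graphons $W_G$ of finite simple graphs are dense in $\mathfrak{W}$; here $W_G$ has parts of equal measure, and its values form the adjacency matrix of $G$.

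\subsection{The Exceptional Graphons Are Meagre}

\begin{thm}\label{generic}
The size-forced graphons form a dense $G_\delta$ subset of $\mathfrak{W}$, which contains $W_G$ for every finite simple graph $G$. They also form a dense $G_\delta$ subset of the set of graphons with the $L^1$ metric.
\end{thm}

\begin{proof}
Let $K_n$ be the set of $W\in\mathfrak{W}$ for which there is a $U$, at cut distance at least $1/n$ from $W$, with $X_k(U)=_dX_k(W)$ for all $k$. The law of each $X_k$ depends continuously on the graphon, so the pairs $(U,W)$ of this kind form a compact set. Its projection $K_n$ is compact. The size-forced graphons are the complement of $\bigcup_nK_n$, and so they form a $G_\delta$ set. Each $W_G$ has zero diagonal values, so it is size-forced by Theorem \ref{forced}. This gives density.

The map from graphons with the $L^1$ metric to $\mathfrak{W}$ is continuous, so the set is a $G_\delta$ in that metric too. Any graphon is an $L^1$ limit of step graphons with $q\to\infty$ equal parts. Setting their diagonal values to zero moves them by at most $1/q$, and makes them size-forced by Theorem \ref{forced}.
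\end{proof}

By contrast, the graphons determined by finitely many subgraph densities form a meagre set \cite{LSz}. Question \ref{q1} is presented in \cite{Cs} as asking whether edge counts suffice to define the convergence of dense graphs. In that language we obtain the following.

\begin{cor}
For all $W$ outside a meagre subset of $\mathfrak{W}$, a sequence of graphons $W_n$ converges to $W$ if and only if $X_k(W_n)$ converges in distribution to $X_k(W)$ for every $k$.
\end{cor}

\begin{proof}
One direction is continuity. For the other, let $W$ be size-forced. Every subsequential limit $U$ of $(W_n)$ has $X_k(U)=_dX_k(W)$ for all $k$, so it equals $W$ in $\mathfrak{W}$. Compactness gives $W_n\to W$.
\end{proof}

The table records where we have proved that the answer to Question \ref{q1} is yes.

\begin{center}
\begin{tabular}{lcc}
 & $U$ a step graphon & $U$ arbitrary\\
\hline
$W$ a step graphon & yes & not decided here\\
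$W$ assortative or disassortative & yes & yes\\
$W$ the graphon of a finite graph & yes & yes\\
$W$ typical & yes & yes
\end{tabular}
\end{center}

\end{document}
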